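\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Killing the GCH with a real, without Jensen coding]{Killing the GCH everywhere with a single real, without Jensen coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedman and Golshani showed, relative to an $H(\kappa^{+3})$-strong cardinal, that a model of $GCH$ can have an extension by one real which has the same cardinals and violates $GCH$ everywhere. We give a simpler, self-contained proof from the same hypothesis. Jensen coding over a core model is replaced by a product of Cohen forcings, and extender-based Radin forcing by a Radin forcing built from measures.
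\end{abstract}
\maketitle

\section{Introduction}

Shelah and Woodin \cite{SW} showed that $CH$ can fail in $W[R]$, where $R$ is a real, although $W$ satisfies $GCH$ and has the same cardinals as $W[R]$. Friedman and Golshani \cite{FG} obtained the following global version, of which we give a new proof.

\begin{theorem}\label{main}
If an $H(\kappa^{+3})$-strong cardinal $\kappa$ is consistent, then there are models $W\subseteq V$ of $ZFC$ for which the following hold:

$(a)$ the cardinals of $W$ and of $V$ coincide,

$(b)$ $W\models GCH$,

$(c)$ $V=W[R]$, where $R$ is a real,

$(d)$ $V\models 2^\theta>\theta^+$ for every infinite cardinal $\theta$.
\end{theorem}

The proof in \cite{FG} hides a failure of $GCH$ in the difference between two generics for a Prikry product. One of them lies in $W$ and the other is coded by $R$. This requires a version of Jensen's coding theorem \cite{BJW} over a fine structural core model, preserving a strong cardinal (see also \cite{FSS}). The failure of $GCH$ comes from an adaptation of Merimovich's extender-based Radin construction \cite{Mer}.

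We keep the idea of hiding information in a Prikry product, which goes back to \cite{SW}, but use neither of these two constructions. The point is that $W$ may contain the instructions for decoding $R$, and that these may be written \emph{after} $R$ has been chosen. We take a Cohen real for $R$, and write the instructions by changing some bits of a generic for a product of Cohen forcings. The changed object $Y$ is still generic, and we obtain the following. A set $S$ of cardinals is \emph{discrete} if $\sup(S\cap\alpha)<\alpha$ for all $\alpha\in S$.

\begin{theorem}\label{coding}
Let $M\models GCH$ and let $\kappa$ be $H(\kappa^{+3})$-strong in $M$. There are a discrete unbounded $S\subseteq\kappa$ in $M$ and generic extensions $M[Y]\subseteq M[G]$ such that $M[G]$ contains a real $R$, a function $c:\kappa\to2$ and a sequence $\langle D^e_\alpha:\alpha\in S,\ e<2\rangle$ satisfying:

$(a)$ $M[G]$ has the same cardinals as $M$ and satisfies $GCH$, and $\kappa$ is $H(\kappa^{+3})$-strong in it,

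$(b)$ each proper initial segment of $c$ is in $L_\kappa[w,R]$ for some set of ordinals $w\in V_\kappa^{M[Y]}$,

$(c)$ $D^e_\alpha$ is a normal measure on $\alpha$ in $M[G]$, and $\{\xi<\alpha:c(\xi)=e\}\in D^e_\alpha$,

$(d)$ $D^0_\alpha$ and $D^1_\alpha$ have the same restriction $U_\alpha$ to $M[Y]$, and $\langle U_\alpha:\alpha\in S\rangle\in M[Y]$.
\end{theorem}

Thus a Prikry point for $U_\alpha$ can be given either colour. The choice does not affect genericity over $M[Y]$, but it can be read with the help of $R$. In particular the Prikry generic is added after the coding and never has to be coded.

Several ingredients are borrowed. The decoding follows almost disjoint coding \cite{JS} at successor steps and Jensen's coding \cite{BJW} at limits. Generics carrying a message that is readable only with outside help occur in Mostowski's non-amalgamation argument and in \cite{FH}. Fusion and lifting for nonstationary supports are as in Friedman--Magidor \cite{FM} and Kaplan \cite{Kap}. The sources for Sections 2.1 and 2.3 are given there.

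\emph{Conventions.} $\Fn(I,J,\mu)$ is the set of partial functions from $I$ to $J$ of size $<\mu$, and $\Add(\mu,\lambda)=\Fn(\lambda,2,\mu)$. A forcing is $\mu$-closed if descending sequences of length $<\mu$ have lower bounds. Limit cardinals are uncountable. We use the basic facts on Easton's lemma, reverse Easton iterations and lifting embeddings found in \cite{CumH}.

Suppose $M\models GCH$ and $\alpha$ is $H(\alpha^{+n})$-strong, where $n\in\{2,3\}$. We always take the witness $j:M\to M'\supseteq H(\alpha^{+n})$ to be an extender ultrapower. So $M'$ is closed under $\alpha$-sequences, and its elements have the form $j(F)(a)$ with $F$ a function on $\alpha$ and $a<\alpha^{+n}$. We write $i:M\to N$ for the ultrapower by the derived normal measure and $k:N\to M'$ for the factor map. Then $|i(\alpha^+)|=\alpha^+$, and $k$ has critical point $(\alpha^{++})^N$.

\section{Proof of Theorem 1.1}

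\subsection{Prikry products}

Let $S$ be a discrete set of measurable cardinals. For $\alpha\in S$ let $D_\alpha$ be a non-principal $\alpha$-complete ultrafilter on a set of size $\alpha$. A condition in $\PP=\PP(\vec D)$ is a function $p$ on $S$ such that $p(\alpha)$ is a singleton for finitely many $\alpha$ and belongs to $D_\alpha$ for all others. The order is pointwise inclusion. Call $p$ \emph{pure} if it has no singleton values. Subscripts, as in $p_{<\beta}$ and $\PP_{\geq\beta}$, denote restrictions. We call a sequence $\eta$ generic if the filter $G_\eta=\{p:\forall\alpha\ \eta(\alpha)\in p(\alpha)\}$ is generic.

The next lemma is a version of results of Magidor \cite{Mag} and Fuchs \cite{Fu}. We include a proof since our ultrafilters need not be normal.

\begin{lemma}\label{prikry}
$(a)$ Every sentence of the forcing language is decided by a pure condition.

$(b)$ A sequence $\eta$ in an outer model is generic iff, for every pure $a$, we have $\eta(\alpha)\in a(\alpha)$ for all but finitely many $\alpha$.

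$(c)$ Under $GCH$, $\PP$ preserves cardinals and $GCH$.
\end{lemma}

\begin{proof}
For open $\cD\subseteq\PP$ let $\cD^*$ be the least superset of $\cD$ with this closure property: if for some $\alpha$ all ways of shrinking $p(\alpha)$ to a singleton give members of $\cD^*$, then $p\in\cD^*$. By induction on its generation, $\cD^*$ is open, and any $G_\eta$ meeting $\cD^*$ meets $\cD$. We find a pure $a$ such that for all $\beta$,
\begin{equation}\label{red}
r\in\cD\text{ and }r_{\geq\beta}\leq a_{\geq\beta}\quad\Longrightarrow\quad r_{<\beta}\cup a_{\geq\beta}\in\cD^*.
\end{equation}
Call $q\in\PP_{<\beta}$ \emph{good} if $q\cup b^q\in\cD^*$ for some pure $b^q\in\PP_{\geq\beta}$. For $\alpha\in S$ the set $\bigcup_{\beta\leq\alpha}\PP_{<\beta}$ has size $<\alpha$. So we can choose $a(\alpha)\in D_\alpha$ contained in $b^q(\alpha)$ for all good $q$ in this set, and such that for each $q\in\PP_{<\alpha}$ the goodness of $q\cat\{\xi\}$ is independent of $\xi\in a(\alpha)$.

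Now $q\cup a_{\geq\beta}\in\cD^*$ for every good $q\in\PP_{<\beta}$. Hence, by the closure property, if $q\cat\{\xi\}$ is good for some $\xi\in a(\alpha)$ then $q$ is good. Deleting a pure final segment also preserves goodness. Working down from $r$ through its finitely many singletons above $\beta$, we see that $r_{<\beta}$ is good. This proves (\ref{red}).

$(a)$ The sets of conditions forcing $\varphi$ and forcing $\neg\varphi$ both satisfy $\cD^*=\cD$. Take $a$ that works for both, take $r\leq a$ deciding $\varphi$, and let $\beta=0$.

$(b)$ Necessity is a density argument. For sufficiency we show by induction on $\lambda$ that $\eta\res\lambda$ is $\PP_{<\lambda}$-generic. If $S\cap\lambda$ has a maximum, the last factor is atomic and there is nothing to prove. Otherwise let $\cD\subseteq\PP_{<\lambda}$ be dense open, take $a$ as in (\ref{red}), and choose $\beta<\sup(S\cap\lambda)$ such that $\eta(\alpha)\in a(\alpha)$ for all $\alpha\in S\cap[\beta,\lambda)$. The restrictions $r_{<\beta}$ of the conditions $r$ in (\ref{red}) are dense in $\PP_{<\beta}$. By induction one of them is in $G_{\eta\res\beta}$. So $G_{\eta\res\lambda}$ meets $\cD^*$, and hence $\cD$.

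$(c)$ Let $\theta$ be an infinite cardinal. Below any condition, $\PP_{>\theta}$ is again a product of this kind, so by $(a)$ and completeness it adds no subsets of $\theta^+$. The forcing $\PP_{\leq\theta}$ has size $\leq\theta^+$. It is $\theta^+$-c.c., since conditions with the same singletons are compatible. So every subset of $\theta$ is added by $\PP_{\leq\theta}$, which preserves $\theta^+$ and $2^\theta=\theta^+$.
\end{proof}

The analogue of the following lemma for $\omega$-sequences is in \cite{FG}. A Boolean ultrapower (see \cite{HS}) gives a short proof.

\begin{lemma}\label{prikrystrong}
If $GCH$ holds, $\kappa$ is $H(\kappa^{+3})$-strong and $S$ is unbounded in $\kappa$, then $\kappa$ is $H(\kappa^{+3})$-strong after forcing with $\PP$.
\end{lemma}

\begin{proof}
Let $j:M\to M'$ be a witness and let $G$ be $\PP$-generic. Then $j(\PP)=\PP\times\PP'$, where the least coordinate $\delta$ of $\PP'$ exceeds $\kappa^{+3}$. For $p\in\PP$ we have $j(p)=(p,a)$ with $a$ pure. By Lemma \ref{prikry}$(a)$, in $M'$ the pure conditions generate a $\delta$-complete ultrafilter on the Boolean completion of $\PP'$. By completeness, the quotient of the Boolean-valued universe by this ultrafilter is well-founded. Thus $M'$ defines an elementary $e:M'\to M''$ which is the identity on $\delta$, and an $M''$-generic filter $G'\subseteq e(\PP')$ containing $e(a)$ for all pure $a$.

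As $M''[G']\subseteq M$, the filter $G\times G'$ is $M''$-generic for $e(j(\PP))$, and it contains $e(j(p))$ for all $p\in G$. So $e\circ j$ lifts in $M[G]$. Its target includes $H(\kappa^{+3})[G]=H(\kappa^{+3})^{M[G]}$.
\end{proof}

\subsection{Coding}

We prove Theorem \ref{coding}. Work in $M$. By reflection, unboundedly many $\alpha<\kappa$ are $H(\alpha^{++})$-strong. Let $S$ consist of those which are not limits of others. For an infinite cardinal $\xi$ put $\xi^*=\xi^{+3}$ if $\xi=\sup(S\cap\xi)$, and $\xi^*=\xi^{++}$ otherwise. For $\alpha\in S\cup\{\kappa\}$ fix $j_\alpha:M\to M_\alpha$ witnessing that $\alpha$ is $H(\alpha^*)$-strong. Computing $\alpha^*$ in $M_\alpha$ from $j_\alpha(S)$ gives the same value.

\medskip
\emph{The forcing.} The \emph{levels} are $\omega$ and the infinite successor cardinals $\leq\kappa^{+3}$. A condition $p\in\CC$ assigns to each level $\gamma$ a triple
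\[
p(\gamma)=(x,\sigma,z)\in\Fn(\gamma,2,\gamma)\times\Fn(\gamma^+,\gamma,\gamma)\times\Fn(\gamma^+\times\gamma,2,\gamma).
\]
Let $\supp(p)$ be the set of limit cardinals $\xi<\kappa$ such that $p$ is nontrivial at some level in $(\xi,\xi^*]$. We require that $\supp(p)$ be nonstationary in every inaccessible $\lambda\leq\kappa$. The order is coordinatewise. We call the indices $\beta<\gamma^+$ of $\sigma$ and $z$ \emph{rows}. Let $\YY$ be the factor of $\CC$ consisting of the $z$-components at levels below $\kappa$.

For each level $\theta$ we have $\CC=\CC_{\leq\theta}\times\CC_{>\theta}$. The first factor is $\theta^+$-c.c.\ and of size $\theta^+$, and the second is $\theta^+$-closed. Say that $p$ \emph{reduces} a dense open set $D$ \emph{to $\theta$} if $\{r\in\CC_{\leq\theta}:r\cup p_{>\theta}\in D\}$ is dense in $\CC_{\leq\theta}$.

\begin{lemma}\label{fusion}
For each infinite cardinal $\xi<\kappa$ let $\cD_\xi$ be a family of at most $\xi^*$ dense open sets. Then densely many $p$ reduce every member of every $\cD_\xi$ to $\xi^*$. The same holds for $\YY$.
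\end{lemma}

\begin{proof}
Let $\theta=\xi^*$ and $D\in\cD_\xi$. Choose successively incompatible $r_\nu\in\CC_{\leq\theta}$ and descending $q_\nu\in\CC_{>\theta}$ with $r_\nu\cup q_\nu\in D$, until the antichain is maximal. This takes fewer than $\theta^+$ steps. So any condition can be extended, only above $\xi^*$, to reduce all members of $\cD_\xi$ to $\xi^*$.

Do this for each $\xi$ in turn, taking unions at limits and at the end. A level $\gamma$ is changed fewer than $\gamma$ times. Step $\xi$ adds only points above $\xi$ to the support, so the supports grow by a diagonal union of nonstationary sets. Hence the unions are conditions.
\end{proof}

\begin{lemma}\label{pres}
$\CC$ preserves cardinals and $GCH$.
\end{lemma}

\begin{proof}
We check that $\theta^+$ and $2^\theta=\theta^+$ are preserved. For levels $\theta$ this is Easton's lemma, and for $\theta>\kappa^{+3}$ it follows from the size of $\CC$. Let $\theta\leq\kappa$ be a limit cardinal and $\dot f$ a name for a function from $\theta$ to the ordinals. By Lemma \ref{fusion}, densely many $p$ reduce the decision of each $\dot f(\nu)$ to a level below $\theta$. Below such a $p$, the function is determined by the generic and a ground model partial function on $\theta\times\bigcup_{\gamma<\theta}\CC_{\leq\gamma}$, a set of size $\theta$. So its range is covered by $\theta$ ordinals in $M$, and there are only $\theta^+$ possibilities when it is $2$-valued.
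\end{proof}

\begin{lemma}\label{lift}
Let $\alpha\in S\cup\{\kappa\}$, $j=j_\alpha$ and $\theta=\alpha^*$. Let $G,G'$ be $\CC$-generic filters which agree below level $\alpha$. Then the conditions $r\cup j(p)_{>\theta}$, for $r\in G'\cap j(\CC)_{\leq\theta}$ and $p\in G$, generate a $j(\CC)$-generic filter over $M_\alpha$ which includes $j[G]$.
\end{lemma}

\begin{proof}
We have $j(\CC)_{\leq\theta}=\CC_{\leq\theta}\cap M_\alpha$. By the chain condition, a maximal antichain of this forcing lying in $M_\alpha$ mentions at level $\theta$ only rows below some $\beta<(\theta^+)^{M_\alpha}$. The conditions of $\CC_{\leq\theta}$ with this property all lie in $M_\alpha$, because $H(\theta)\subseteq M_\alpha$ and $M_\alpha\models|\beta|\leq\theta$. They form a factor of both forcings. So the antichain is maximal in $\CC_{\leq\theta}$, and $G'\cap j(\CC)_{\leq\theta}$ is $M_\alpha$-generic.

A dense open subset of $j(\CC)$ in $M_\alpha$ has the form $j(F)(a)$, where $a<\theta$ and all values of $F$ are dense open. Take $p\in G$ as in Lemma \ref{fusion} for the families $\cD_\xi=\{F(\nu):\nu<\xi^*\}$, $\xi<\alpha$. Then $j(p)$ reduces $j(F)(a)$ to $\theta$, and genericity follows. Finally, for any $p$ the set $\supp(p)$ is nonstationary in $\alpha$, so $\alpha\notin\supp(j(p))$ and $j(p)_{\leq\theta}=p_{<\alpha}$. Thus the filter includes $j[G]$.
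\end{proof}

Take $\alpha=\kappa$ and $G'=G$. Every subset of $\kappa^{++}$ in $M[G]$ has a $\CC_{\leq\kappa^{++}}$-name in $H(\kappa^{+3})$, and so belongs to the target of the lifted embedding. Together with Lemma \ref{pres} this gives Theorem \ref{coding}$(a)$, for any generic $G$.

\medskip
\emph{The keys.} Let $\Gamma=\{\rho^{+4}:\rho<\kappa\text{ an infinite cardinal}\}$. Levels in $\Gamma$ do not contribute to supports. For each limit cardinal $\lambda<\kappa$ fix a sequence $\langle f^\lambda_\xi:\xi<\lambda^+\rangle$ which is increasing and cofinal in $\prod_{\gamma\in\Gamma\cap\lambda}\gamma$ under eventual domination. These exist by $GCH$. We choose them by recursion on $\lambda$. At $\alpha\in S$ we take the $\alpha$-th term of the $j_\alpha$-image of the sequence of earlier choices.

A generic $G$ gives total functions $x_\gamma,\sigma_\gamma,z_\gamma$. For levels $\gamma<\kappa$ we define the \emph{key} $X_\gamma\subseteq\gamma$. If $\gamma$ is not the successor of a limit cardinal, let $X_\gamma=\{\xi:x_\gamma(\xi)=1\}$. For a limit cardinal $\lambda$ let
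\begin{equation}\label{limit}
X_{\lambda^+}=\{\xi<\lambda^+:f^\lambda_\xi(\gamma)\in X_\gamma\text{ for all large }\gamma\in\Gamma\cap\lambda\}.
\end{equation}
By density each $X_\gamma$ is unbounded in $\gamma$. For $X_{\lambda^+}$, note that given a condition, for all large $\xi$ it leaves $x_\gamma(f^\lambda_\xi(\gamma))$ undecided for all large $\gamma\in\Gamma\cap\lambda$.

Now define $Y=\langle Y_\gamma:\gamma<\kappa\text{ a level}\rangle$, where $Y_\gamma:\gamma^+\times\gamma\to2$, by
\begin{equation}\label{Y}
Y_\gamma(\beta,\xi)=\begin{cases}x_{\gamma^+}(\beta)&\text{if }\xi\in X_\gamma\text{ and }\xi\geq\sigma_\gamma(\beta),\\ z_\gamma(\beta,\xi)&\text{otherwise.}\end{cases}
\end{equation}
Let $R=X_\omega$. For an infinite cardinal $\xi<\kappa$ let $c(\xi)$ be the parity of $\min X_{\xi^{++}}$, and let $c$ be $0$ elsewhere.

For a level $\gamma<\kappa$ we have $\beta\in X_{\gamma^+}$ iff $Y_\gamma(\beta,\xi)=1$ for all large $\xi\in X_\gamma$. Together with (\ref{limit}), this recovers the keys recursively from $R$, using only initial segments of $Y$ and of the sequence of the $f^\lambda_\xi$. This gives Theorem \ref{coding}$(b)$.

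To see that $Y$ is generic we need a bounding lemma.

\begin{lemma}\label{bound}
Let $T\subseteq\kappa$ be a set of limit cardinals which is nonstationary in every inaccessible $\leq\kappa$, and let $g_\lambda\in\prod_{\gamma\in\Gamma\cap\lambda}\gamma$ for $\lambda\in T$. There is $g\in\prod_{\gamma\in\Gamma}\gamma$ such that $g\res\lambda$ eventually dominates $g_\lambda$ for all $\lambda\in T$.
\end{lemma}

\begin{proof}
Let $\cH(\rho)$ be the Skolem hull of $\rho\cup\{\kappa,\langle g_\lambda:\lambda\in T\rangle\}$ in $H(\kappa^{++})$ with a fixed well-order. For $\rho^+\in\Gamma$ put $g(\rho^+)=\sup(\cH(\rho)\cap\rho^+)$. It suffices to show that $\lambda\in\cH(\lambda)$ for $\lambda\in T$, since then $g_\lambda(\rho^+)\in\cH(\rho)$ for all large $\rho^+\in\Gamma\cap\lambda$. Otherwise the least ordinal $\lambda'>\lambda$ in $\cH(\lambda)$ is a regular limit cardinal $\leq\kappa$, and so is inaccessible. Moreover $\lambda$ lies in every club of $\lambda'$ belonging to $\cH(\lambda)$. One of these clubs is disjoint from $T$, a contradiction.
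\end{proof}

\begin{lemma}\label{generic}
The conditions of $\YY$ contained in $Y$ form an $M$-generic filter.
\end{lemma}

\begin{proof}
Let $p\in\CC$ and let $D\subseteq\YY$ be dense open. Let $X^p_\gamma$ be the keys obtained by completing the $x$-components of $p$ with zeros. Each $X^p_\gamma$ is contained in some $\delta_\gamma<\gamma$; for $\gamma=\lambda^+$ this holds because the $f^\lambda_\xi$ are increasing and cofinal. Let $b_\gamma$ be the set of rows mentioned in $p(\gamma)$. Enlarging $\delta_\gamma$ and extending $p$, we may assume that at each level $\gamma<\kappa$ the components $\sigma$ and $z$ have domains $b_\gamma$ and $b_\gamma\times\delta_\gamma$. Applying (\ref{Y}) on these rectangles, with the zero completions and the keys $X^p_\gamma$, gives a condition $q^0\in\YY$.

Take $q\leq q^0$ in $D$. Call $\gamma$ \emph{active} if $q(\gamma)\neq\emptyset$, and choose $\epsilon_\gamma<\gamma$ such that the domain of $q(\gamma)$ is contained in $\gamma^+\times\epsilon_\gamma$. The limit cardinals $\lambda$ with $\lambda^+$ active belong to $\supp(q)$. So Lemma \ref{bound} gives one $g$ eventually dominating $f^\lambda_{\epsilon_{\lambda^+}}$ for all of them. Extend $p$ to $p'$ as follows.
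\begin{enumerate}
\item At active $\gamma$, copy into $z$ the part of $q(\gamma)$ outside $b_\gamma\times\delta_\gamma$, and put $\sigma(\beta)=\epsilon_\gamma$ for the rows $\beta\notin b_\gamma$ mentioned in $q(\gamma)$.
\item For active $\gamma$, fill the undecided values of $x_\gamma\res\epsilon_\gamma$ and $x_{\gamma^+}\res b_\gamma$ with zeros. For $\gamma\in\Gamma$ do the same with $x_\gamma\res g(\gamma)$.
\end{enumerate}
Then $\supp(p')\subseteq\supp(p)\cup\supp(q)$, so $p'$ is a condition. By (2) and the choice of $g$, it forces for each active $\gamma$ that $X_\gamma$ agrees with $X^p_\gamma$ below $\epsilon_\gamma$, and that $X_{\gamma^+}$ agrees with $X^p_{\gamma^+}$ on $b_\gamma$. So it forces $q^0\subseteq Y$. At any other point $(\beta,\xi)$ of the domain of $q(\gamma)$, either $\xi\geq\delta_\gamma$ and hence $\xi\notin X_\gamma$, or $\beta\notin b_\gamma$ and hence $\xi<\sigma_\gamma(\beta)$. In both cases $Y_\gamma(\beta,\xi)=z_\gamma(\beta,\xi)=q(\gamma)(\beta,\xi)$. Thus $p'$ forces $q\subseteq Y$.
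\end{proof}

\emph{The two measures.} We lift $j_\alpha$ in two ways, which differ only at a point that the normal ultrapower cannot see.

Fix $\alpha\in S$ and write $j=j_\alpha=k\circ i$, where $i:M\to N$. Let $\delta=(\alpha^{++})^N<\alpha^{++}$. The level-$\delta$ factor of $i(\YY)$ is $\alpha^+$-closed in $M$ and has only $\alpha^+$ dense subsets in $N$. So it has an $N$-generic filter $h\in M$. Since $k$ has critical point $\delta$, the union of the conditions $k(r)$, $r\in h$, is a partial function on $\alpha^{+3}\times\delta$ of size $\alpha^+$. We choose $G$ so that, for every $\alpha\in S$,
\begin{equation}\label{start}
z_{\alpha^{++}}\supseteq\bigcup k[h],\qquad X_{\alpha^{++}}\cap(\delta+2)=\{\delta,\delta+1\}.
\end{equation}
This is forced by a single condition with support $S$, since $S$ is discrete.

Let $G^0=G$, and let $G^1$ be $G$ with the bit $x_{\alpha^{++}}(\delta)$ changed to $0$. Lemma \ref{lift}, with $G'=G^e$, lifts $j$ to an embedding $j^e$ of $M[G]$. Let $D^e_\alpha=\{B\subseteq\alpha:\alpha\in j^e(B)\}$. The key of $j^e(G)$ at level $\alpha^{++}$ has minimum $\delta+e$. So $j^e(c)(\alpha)=e$, which is Theorem \ref{coding}$(c)$.

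For $(d)$ we lift $i$ inside $M[Y]$. The forcing $i(\YY)_{\leq\delta}$ is the product of $\YY_{<\alpha}$, of $\Fn(\delta\times\alpha^+,2,\alpha^+)$, and of the level-$\delta$ factor. By Lemma \ref{generic}, $Y\res\alpha$ and $Y_{\alpha^+}\res(\delta\times\alpha^+)$ are generic for the first two over $M\supseteq N[h]$. Together with $h$ they therefore give an $N$-generic for $i(\YY)_{\leq\delta}$. Add the conditions $i(p)_{>\delta}$ for $p\in\YY$, $p\subseteq Y$. As in the second paragraph of the proof of Lemma \ref{lift}, this generates an $N$-generic filter $Y^*\subseteq i(\YY)$ along which $i$ lifts to $M[Y]$. Let $U_\alpha$ be the normal measure derived from this lift. The construction is uniform, so $\langle U_\alpha:\alpha\in S\rangle\in M[Y]$.

We claim that $k(r)\subseteq j^e(Y)$ for all $r\in Y^*$ and $e<2$. By elementarity, $j^e(Y)$ is computed from $j^e(G)$ by (\ref{Y}).
\begin{itemize}
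\item Below $\alpha$ and above $\delta$ the claim holds because $k(i(p))=j(p)\subseteq j^e(Y)$ for $p\subseteq Y$.
\item At level $\alpha^+$, $k$ fixes $r(\alpha^+)$, which mentions only rows below $\delta$. The generics $j^e(G)$ and $G$ have the same $\sigma_{\alpha^+}$ and $z_{\alpha^+}$. They have the same key at $\alpha^+$, by our choice of the $f^\alpha_\xi$. In both, $x_{\alpha^{++}}$ vanishes below $\delta$. So $j^e(Y)_{\alpha^+}$ and $Y_{\alpha^+}$ agree on these rows.
\item The condition $k(r(\delta))$ mentions only pairs $(\beta,\xi)$ with $\xi<\delta$. The key of $j^e(G)$ at $\alpha^{++}$ is empty below $\delta$. So the second case of (\ref{Y}) applies, and we are done by (\ref{start}).
\end{itemize}
Now let $\dot B$ be a $\YY$-name for a subset of $\alpha$. Some $r\in Y^*$ decides ``$\alpha\in i(\dot B)$'', and then $k(r)$ decides ``$\alpha\in j(\dot B)$'' in the same way. By the claim, $D^e_\alpha\cap M[Y]=U_\alpha$ for both values of $e$. This completes the proof of Theorem \ref{coding}.\qed

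\subsection{Killing the GCH without collapsing cardinals}

The following statement is proved in \cite{FG} by adapting \cite{Mer}. We prove it directly.

\begin{theorem}\label{kill}
Let $M\models GCH$ and let $\kappa$ be $H(\kappa^{+3})$-strong in $M$. Then $M$ has a generic extension with the same cardinals below $\kappa$, in which $\kappa$ is inaccessible and $2^\theta>\theta^+$ for all infinite $\theta<\kappa$.
\end{theorem}

We use Radin forcing \cite{Rad} with Cohen forcing interleaved. The method of guiding generics is that of Foreman--Woodin \cite{FW} and Cummings \cite{Cum}. The arguments for the Prikry property and for regularity adapt the usual ones (see \cite{Git,Gol}). As in \cite{FW}, weakly inaccessible values of the power function provide places where Cohen forcing collapses nothing.

Call $\nu$ \emph{ready} if $\nu$ is inaccessible, $2^\nu=\nu^{++}$, and $\mu_\nu:=2^{\nu^+}$ is weakly inaccessible with $2^{<\mu_\nu}=\mu_\nu$. Then $GCH$ fails throughout $[\nu,\mu_\nu)$, and each $\Add(\mu_\nu,\lambda)$ preserves cardinals. The preparation below is a variant of Woodin's surgery argument (see \cite{Cum,CumH}).

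\begin{lemma}\label{prep}
$M$ has a cardinal preserving generic extension $\bar M$ in which $2^\kappa=\kappa^{++}$ and the following holds. For each $x\in H(\kappa^{+3})$ there are an embedding $j:\bar M\to M^*$ with critical point $\kappa$ and a filter $\cG$ such that:

$(a)$ $\mathcal P(\kappa)\subseteq M^*$, $x\in H(\kappa^{+3})^{M^*}$, and $\kappa$ is ready in $M^*$,

$(b)$ $\cG$ is $M^*$-generic for $\Add(\mu_\kappa,j(\kappa))^{M^*}$ and is generated by conditions of the form $j(f)(\kappa)$.
\end{lemma}

\begin{proof}
Let $\QQ$ be the reverse Easton iteration of length $\kappa$ which at each Mahlo $\nu$ forces with $\Add(\nu,\nu^{++})\times\Add(\nu^+,\mu)$, where $\mu$ is the next inaccessible. Let $G$ be generic for it. Let $g\times g^+$ be generic over $M[G]$ for $\Add(\kappa,\kappa^{++})\times\Add(\kappa^+,\kappa^{+3})$, and put $\bar M=M[G][g\times g^+]$. By the usual factoring, cardinals are preserved, $2^\kappa=\kappa^{++}$, and each Mahlo $\nu<\kappa$ of $M$ is ready in $\bar M$.

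Let $j=k\circ i:M\to M'$ witness the strength of $\kappa$. The map $k$ lifts to $k:N[G]\to M'[G]$, and both models are closed under $\kappa$-sequences in $M[G]$. Let $\mu$ be the least inaccessible of $N$ above $\kappa$.

\emph{Three generics.} The \emph{term forcing} for a named poset consists of the names for its elements, modulo forced equality, with the forced order. A generic for it, evaluated by any generic for the base forcing, generates a generic for the named poset. In $N[G]$ consider the term forcings
\begin{itemize}
\item $\TT_1$, for the part of $i(\QQ)$ after stage $\kappa$, over stage $\kappa$;
\item $\TT_2$, for $\Add(\mu,i(\kappa))$, over $i(\QQ)/G$;
\item $\TT_3$, for $\Add(i(\kappa),i(\kappa^{++}))$, over $i(\QQ)/G$.
\end{itemize}
All three are $\mu$-closed in $N[G]$, and so $\kappa^+$-closed in $M[G]$. The first two have size $i(\kappa)$ in $N[G]$. Hence $N[G]$ contains only $\kappa^+$ of their dense subsets, and they have $N[G]$-generics in $M[G]$.

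For $\TT_3$, partition $i(\kappa^{++})$ into intervals $I_\beta$, $\beta<\kappa^{++}$, putting $\xi\in I_\beta$ if $\beta$ is least with $\xi\leq i(\beta)$. By the $i(\kappa)$-c.c., the domain of each term is forced to lie in $i(z)$ for some closed $z\subseteq\kappa^{++}$ in $M$ of size $\leq\kappa$. Such an $i(z)$ meets $I_\beta$ only if $\beta\in z$. Conversely, $\kappa$ many terms on different intervals can be joined, by closure. So in $M[G]$ the forcing $\TT_3$ is the product of its restrictions to the $I_\beta$, with supports of size $\leq\kappa$.

Each of these restrictions has size $\leq\kappa^+$ and has greatest lower bounds for descending sequences of length $\leq\kappa$. It is therefore a projection of the tree ${}^{<\kappa^+}\kappa^+$: map the immediate successors of a node onto all extensions of its image, and take greatest lower bounds at limits. It follows that $\Add(\kappa^+,\kappa^{++})$, and hence $g^+$, adds a generic for $\TT_3$.

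Each element of $M'[G]$ is $k(F)(a)$ for a function $F\in N[G]$ with domain $(\kappa^{+3})^N<\mu$. By $\mu$-closure, the $k$-images of our three generics generate $M'[G]$-generics $H_n\subseteq k(\TT_n)$.

\emph{The lifting.} Code $x$ by a subset of $\kappa^{++}$. This has a name in $H(\kappa^{+3})$ which uses $g^+$ only below some $\beta<\kappa^{+3}$. Stage $\kappa$ of $j(\QQ)$ is $\Add(\kappa,\kappa^{++})\times\Add(\kappa^+,k(\mu))$ as computed in $M[G]$. For this stage use $g\times(g^+\circ\pi)$, where $\pi\in M$ is a bijection from $k(\mu)$ to $\kappa^{+3}$ which is the identity on $\beta$. Use $H_1$ for the remaining stages. This lifts $j$ to $M[G]\to M'[j(G)]$. The target contains the code of $x$ and is closed under $\kappa$-sequences in $\bar M$. From $H_2$ we get an $M'[j(G)]$-generic $\cG\subseteq\Add(k(\mu),j(\kappa))$. It is generated by values of terms in the range of $k$, and these values have the form $j(f)(\kappa)$.

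From $H_3$ we get a generic $h:j(\kappa^{++})\to2$. Let $h^*$ agree with $h$, except that $h^*(j(\xi))=g(\xi)$ for $\xi<\kappa^{++}$. A maximal antichain $j(F)(a)$ of $j(\Add(\kappa,\kappa^{++}))$ mentions only coordinates in $j(z)$, for some $z$ of size $\kappa$. On $j(z)$ the functions $h$ and $h^*$ differ at no more than $\kappa$ places. Flipping these places is an automorphism in $M'[j(G)]$, so $h^*$ meets the antichain. Thus $h^*$ is generic and $j$ lifts to $M[G][g]$.

By Easton's lemma, $\Add(\kappa^+,\kappa^{+3})^{M[G]}$ is $\kappa^+$-distributive over $M[G][g]$. So $j[g^+]$ generates a generic, and $j$ lifts to $\bar M\to M^*$. By elementarity $\kappa$ is ready in $M^*$, with $\mu_\kappa=k(\mu)$. The last stage is $j(\kappa)$-closed and the antichains of $\Add(k(\mu),j(\kappa))$ have size $\leq k(\mu)$, so $\cG$ is still generic over $M^*$.
\end{proof}

\emph{Measure sequences.} From now on we work in $\bar M$.

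\begin{definition}
We define measure sequences on inaccessible $\alpha$ by recursion on $\alpha$. Let $\Sigma_\alpha$ be the set of measure sequences on ready cardinals below $\alpha$. A \emph{measure sequence on $\alpha$} is $u=(\alpha,\langle(U_\tau,\cG_\tau):\tau<\ell\rangle)$ such that for each $\tau<\ell$:

$(1)$ $U_\tau$ is an $\alpha$-complete ultrafilter on $\Sigma_\alpha$, and in its transitive ultrapower $j_\tau:\bar M\to M_\tau$ the identity function represents $u\res\tau=(\alpha,\langle(U_\sigma,\cG_\sigma):\sigma<\tau\rangle)$,

$(2)$ $\cG_\tau$ is $M_\tau$-generic for $\Add(\mu_\alpha,j_\tau(\alpha))^{M_\tau}$.

We write $\kappa_u=\alpha$, $\mu_u=\mu_\alpha$ and $\ell(u)=\ell$.
\end{definition}

Since $\tau<j_\tau(\alpha)<(2^\alpha)^+$, the rank of $u$ is below the next inaccessible. The definition is absolute to inner models containing $u$ and $V_{\alpha+1}$, as these compute the relevant parts of the ultrapowers correctly.

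\begin{lemma}\label{long}
There is a measure sequence on $\kappa$ of length $\kappa^{+3}$.
\end{lemma}

\begin{proof}
It suffices to extend a given $u$ of length $<\kappa^{+3}$ by one step. Apply Lemma \ref{prep} with $x=u$. Then $u\in j(\Sigma_\kappa)$, so $U=\{A\subseteq\Sigma_\kappa:u\in j(A)\}$ is a $\kappa$-complete ultrafilter. The factor map $k'$ from its ultrapower to $M^*$ sends $[\mathrm{id}]$ to $u$. Both models have the true $\mathcal P(\kappa)$, so $k'$ is the identity on $H((2^\kappa)^+)$ of the ultrapower. By elementarity this set contains $[\mathrm{id}]$, and thus $[\mathrm{id}]=u$. The generators of $\cG$ are in the range of $k'$, so the preimage of $\cG$ is generic over the ultrapower.
\end{proof}

Let $u$ be a measure sequence on $\alpha$. We consider sets $B$ of pairs $(v,h)$, with $v\in\Sigma_\alpha$ and $h\in\Add(\mu_v,\alpha)$, which are \emph{open}, that is, closed under strengthening $h$. Write $B\res v=B\cap V_{\kappa_v}$. For open $B$ define
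\[
B\in\cF_u(\tau)\iff(u\res\tau,q)\in j_\tau(B)\text{ for some }q\in\cG_\tau.
\]
Let $\cF_u=\bigcap_{\tau<\ell(u)}\cF_u(\tau)$. If $\ell(u)=0$, this means all open sets. We have the following facts.
\begin{itemize}
\item[(F1)] $\cF_u(\tau)$ is a proper $\alpha$-complete filter of open sets. It contains $\{(v,h):x\in V_{\kappa_v}\}$ for each $x\in V_\alpha$. If it contains $B_x$ for all $x\in V_\alpha$, then it contains the diagonal intersection $\{(v,h):\forall x\in V_{\kappa_v}\ (v,h)\in B_x\}$.
\item[(F2)] An open set not in $\cF_u(\tau)$ is disjoint from a member of $\cF_u(\tau)$.
\item[(F3)] If $B\in\cF_{u\res\tau}$, then $\{(v,h):B\res v\in\cF_v\}\in\cF_u(\tau)$. If $B\in\cF_u(\sigma)$ for some $\sigma<\tau$, then $\{(v,h):\exists\sigma'\ B\res v\in\cF_v(\sigma')\}\in\cF_u(\tau)$.
\end{itemize}
Here (F1) holds because $M_\tau$ is closed under $\alpha$-sequences, so any $\alpha$ members of $\cG_\tau$ have a lower bound in $\cG_\tau$. For (F2), given $B$ use the pairs having no strengthening in $B$, and the genericity of $\cG_\tau$. Finally (F3) holds because $j_\tau(B)\cap V_\alpha=B$.

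\medskip
\emph{The forcing.} Let $\mu<\kappa_u$ be regular. A condition in $\RR(\mu,u)$ is a sequence
\[
p=\langle h_0,u_1,B_1,h_1,u_2,B_2,\dots,h_{n-1},u_n,B_n\rangle,\qquad n\geq1,
\]
where $u_n=u$, the other $u_m$ are in $\Sigma_{\kappa_u}$, $\mu<\kappa_{u_1}<\dots<\kappa_{u_n}$, $B_m\in\cF_{u_m}$, $h_0\in\Add(\mu,\kappa_{u_1})$, and $h_m\in\Add(\mu_{u_m},\kappa_{u_{m+1}})$ for $m>0$. The triples $\langle h_{m-1},u_m,B_m\rangle$ are its \emph{blocks}. Its \emph{stem} is $p$ without the last two entries, and is an element of $V_{\kappa_u}$.

A condition extends $p$ if it is obtained by replacing each block $\langle h,w,B\rangle$ with a sequence
\begin{equation}\label{ext}
\langle h'_0,v_1,b_1,h'_1,\dots,h'_{m-1},v_m,b_m\rangle
\end{equation}
in which $v_m=w$, $h'_0\supseteq h$, every $b_l\subseteq B$, and $(v_l,h'_l)\in B$ for $0<l<m$. The extension is \emph{direct} if $m=1$ for every block. We record four observations.
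\begin{itemize}
\item[(R1)] Conditions with the same stem are compatible, $|\RR(\mu,u)|\leq2^{\kappa_u}$, and direct extension is $\mu$-closed.
\item[(R2)] Below $p$, the forcing is the product of the cones below the two parts of $p$ in $\RR(\mu,u_m)$ and $\RR(\mu_{u_m},u)$, for any $m<n$.
\item[(R3)] If $\langle h,w,B\rangle$ is a block and $E\in\cF_w(\sigma)$, then for some $(v,h')\in E\cap B$ we can extend the block to $\langle h,v,B\res v,h',w,B\rangle$. This follows from (F1) and (F3).
\item[(R4)] Given fewer than $\kappa_u$ names for ordinals, there is $B^0\in\cF_u$ such that whenever a condition with stem $s$ decides one of them, so does $s\cat\langle u,B^0\rangle$.
\end{itemize}
For (R4), choose for each stem $s$ a set $B_s$ that works for $s$, and let $B^0$ be their diagonal intersection. A pair $(v,h)$ inserted after $s$ must satisfy $s\in V_{\kappa_v}$. So every extension of $s\cat\langle u,B^0\rangle$ has a direct extension below $s\cat\langle u,B_s\rangle$.

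\begin{lemma}\label{radinprikry}
A condition with one block has a direct extension deciding any given sentence $\varphi$.
\end{lemma}

\begin{proof}
Take $B^0$ as in (R4) for the truth value of $\varphi$. Call a stem $s$ \emph{positive} if $s\cat\langle u,B^0\rangle\Vdash\varphi$. Let $E_s$ be the open set of all $(v,h)$ such that $s\cat\langle v,b,h\rangle$ is a positive stem for some $b$.

We first show that if $E_s\in\cF_u(\tau)$, then $s$ is positive. Let $b\in\cF_{u\res\tau}$ witness in $M_\tau$ that $(u\res\tau,q)\in j_\tau(E_s)$, where $q\in\cG_\tau$. Put
\begin{align*}
L&=\{(v,h)\in b:b\res v\in\cF_v\},\\
E&=\{(v,h):s\cat\langle v,b\res v,h\rangle\text{ is a positive stem}\},\\
H&=\{(v,h):\exists\sigma\ E\res v\in\cF_v(\sigma)\}.
\end{align*}
Then $E\in\cF_u(\tau)$. By (F3), $L\in\cF_u(\sigma)$ for $\sigma<\tau$ and $H\in\cF_u(\sigma)$ for $\sigma>\tau$. So $B=B^0\cap(L\cup E\cup H)\in\cF_u$.

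Consider an extension of $s\cat\langle u,B\rangle$ in which the last block has been replaced by (\ref{ext}). Let $l$ be least such that $l=m$ or $(v_l,h'_l)\notin L$. Unless $l<m$ and $(v_l,h'_l)\in E$, we have $E\res v_l\in\cF_{v_l}(\sigma)$ for some $\sigma$, and by (R3) we can insert a pair from $E$ just before $v_l$. So we may assume that $(v_l,h'_l)\in E$ and that all earlier pairs are in $L$. Intersect $b_1,\dots,b_l$ with $b$. The result is a condition extending $s\cat\langle v_l,b\res v_l,h'_l,u,B^0\rangle$, which forces $\varphi$. Hence $s\cat\langle u,B\rangle\Vdash\varphi$, and $s$ is positive.

By (F2), for each non-positive stem $s$ there is now a member of $\cF_u$ disjoint from $E_s$. The same applies with $\neg\varphi$ in place of $\varphi$. Shrink the set in the given condition into the diagonal intersection of all these sets, and take an extension which decides $\varphi$, say which forces it. Its stem is positive. If this stem is $s\cat\langle v,b,h\rangle$, then $(v,h)\in E_s$ and $s\in V_{\kappa_v}$, so by the shrinking $s$ is positive too. Repeating this, we reach a positive stem $\langle h'_0\rangle$, which gives the required direct extension.
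\end{proof}

\begin{proof}[Proof of Theorem \ref{kill}]
Let $u^*$ be given by Lemma \ref{long}. The sets $\cF_{u^*\res\tau}$ decrease as $\tau$ grows, and $2^\kappa=\kappa^{++}$. So for some $\tau<\kappa^{+3}$ the sequence $u=u^*\res\tau$ satisfies $\cF_u\subseteq\cF_{u^*}(\tau)$. Note that $\tau>0$. Force over $\bar M$ with $\RR(\omega,u)$.

\emph{Bounded sets.} Let $w\neq u$ occur in a condition $p$, and factor the forcing below $p$ at $w$. We claim that every subset of $\kappa_w$ is added by the lower factor. Let $\dot x$ name such a set. Take any extension of $p$, and let $v$ be its last measure sequence before $u$. Then $|\RR(\omega,v)|\leq\kappa_v^{++}<\mu_v$. By Lemma \ref{radinprikry} and (R1), a direct extension of the last block decides, for all $r\in\RR(\omega,v)$ below the other blocks and all $\xi<\kappa_w$, whether $r$ forces $\xi\in\dot x$. This reduces $\dot x$ to an $\RR(\omega,v)$-name. Repeat until $w$ is reached.

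\emph{Cardinals and powers.} Let $\theta<\kappa$ be an infinite cardinal. By (R3) with $\sigma=0$, densely many conditions have a block $\langle h,w,\emptyset\rangle$ in which $\ell(w)=0$ and $w$ is the first sequence with $\kappa_w>\theta$. If this is the first block, the lower factor at $w$ is $\Add(\omega,\kappa_w)$. So $\theta^+$ is preserved and $2^\theta\geq\kappa_w$.

Otherwise let $v$ precede $w$. The lower factor is the product of a cone in $\RR(\omega,v)$ with $\Add(\mu_v,\kappa_w)$. The latter preserves cardinals. The former is $\kappa_v^+$-c.c.\ in every outer model, by (R1). As $\kappa_v\leq\theta$, again $\theta^+$ is preserved. If $\theta<\mu_v$, then $GCH$ already fails at $\theta$, because $\kappa_v$ is ready. If $\theta\geq\mu_v$, then $2^\theta\geq\kappa_w$.

Thus all cardinals below $\kappa$ are preserved and $GCH$ fails at each of them. The lower factors have size $<\kappa$, so $\kappa$ remains a strong limit.

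\emph{Regularity.} Suppose $p=s\cat\langle u,B\rangle$ forces that $\dot f:\delta\to\kappa$, where $\delta<\kappa$. We may assume that $B$ is as in (R4) for the names $\dot f(\xi)$. Let $j=j_\tau$ and $\cG_\tau$ come from $u^*$. Since $B\in\cF_{u^*}(\tau)$, there is $q\in\cG_\tau$ with $(u,q)\in j(B)$. So in $M_\tau$
\[
r=s\cat\langle u,B,q,j(u),j(B)\rangle\leq j(p).
\]
Fix $\xi<\delta$. Given any extension of $r$, strengthen its part up to $u$ to a condition $t\cat\langle u,B'\rangle\in\RR(\omega,u)$ forcing $\dot f(\xi)=\beta$, for some $\beta<\kappa$. The whole condition then extends $j(t\cat\langle u,B\rangle)$, which forces $j(\dot f)(\xi)=\beta$ by (R4). So $r$ forces that the range of $j(\dot f)$ is contained in $\kappa<j(\kappa)$. By elementarity, some extension of $p$ forces that $\dot f$ is bounded.
\end{proof}

\subsection{Proof of Theorem 1.1}

As in \cite{FG}, we start with the canonical inner model $M$ for an $H(\kappa^{+3})$-strong cardinal $\kappa$. The only further property of $M$ that we use is $GCH$. Apply Theorem \ref{coding}. The intermediate model $M[Y]$ also satisfies $GCH$, since it has the same cardinals as $M[G]$.

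Over $M[G]$, force with the Prikry product for the ultrafilters $D^0_\alpha\times D^1_\alpha$, $\alpha\in S$. This adds pairs $(\xi^0_\alpha,\xi^1_\alpha)$. By Theorem \ref{coding}$(c)$ we can force below a pure condition which ensures that $c(\xi^e_\alpha)=e$ for all $\alpha$ and $e$. By Lemmas \ref{prikry} and \ref{prikrystrong}, cardinals, $GCH$ and the strength of $\kappa$ are preserved. So Theorem \ref{kill} gives a further extension $M^\dagger$, with the same cardinals below $\kappa$, in which $\kappa$ is inaccessible and $GCH$ fails everywhere below $\kappa$.

Let $V=V_\kappa^{M^\dagger}$. In $M^\dagger$ choose $A:\kappa\to2$ with $V=L_\kappa[A]$. Enumerate $S$ increasingly as $\langle\alpha_\nu:\nu<\kappa\rangle$, and define
\[
\eta(\alpha_\nu)=\xi^{A(\nu)}_{\alpha_\nu}.
\]
Let $a\in M[Y]$ be a pure condition of $\PP(\vec U)$. By Theorem \ref{coding}$(d)$, $a(\alpha)\times a(\alpha)\in D^0_\alpha\times D^1_\alpha$ for all $\alpha\in S$. So for all but finitely many $\alpha$, both $\xi^0_\alpha$ and $\xi^1_\alpha$ lie in $a(\alpha)$, and hence so does $\eta(\alpha)$. By Lemma \ref{prikry}, $\eta$ is $\PP(\vec U)$-generic over $M[Y]$, and $M[Y][\eta]\models GCH$. Put $W=V_\kappa^{M[Y][\eta]}$.

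Since $M\subseteq M[Y][\eta]\subseteq M^\dagger$, the models $W\subseteq V$ satisfy $ZFC$ and have the same cardinals. Indeed $V$ satisfies $ZFC$ with a predicate for $W$, because $W\in M^\dagger$ and $\kappa$ is inaccessible there. $GCH$ holds in $W$ and fails everywhere in $V$. Finally, $A(\nu)=c(\eta(\alpha_\nu))$. So by Theorem \ref{coding}$(b)$, every proper initial segment of $A$ lies in $L_\kappa[w,R]$ for some set of ordinals $w\in W$. Hence $V$ is the union of these models, that is, $V=W[R]$.\qed

\begin{thebibliography}{99}

\bibitem{BJW} A. Beller, R. Jensen and P. Welch, \emph{Coding the Universe}, Cambridge University Press, 1982.

\bibitem{Cum} J. Cummings, A model in which GCH holds at successors but fails at limits, \emph{Trans. Amer. Math. Soc.} 329 (1992), 1--39.

\bibitem{CumH} J. Cummings, Iterated forcing and elementary embeddings, in \emph{Handbook of Set Theory}, Springer, 2010, 775--883.

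\bibitem{FW} M. Foreman and W. H. Woodin, The generalized continuum hypothesis can fail everywhere, \emph{Ann. of Math.} 133 (1991), 1--35.

\bibitem{FG} S.-D. Friedman and M. Golshani, Killing the GCH everywhere with a single real, \emph{J. Symbolic Logic} 78 (2013), 803--823; arXiv:1510.02933.

\bibitem{FH} S.-D. Friedman and D. Hathaway, Generic coding with help and amalgamation failure, arXiv:1808.10304.

\bibitem{FM} S.-D. Friedman and M. Magidor, The number of normal measures, \emph{J. Symbolic Logic} 74 (2009), 1069--1080.

\bibitem{FSS} S.-D. Friedman, R. Schindler and D. Schrittesser, Coding over core models, arXiv:2209.08696.

\bibitem{Fu} G. Fuchs, A characterization of generalized P\v{r}\'{\i}kr\'y sequences, \emph{Arch. Math. Logic} 44 (2005), 935--971.

\bibitem{Git} M. Gitik, Prikry-type forcings, in \emph{Handbook of Set Theory}, Springer, 2010, 1351--1447.

\bibitem{Gol} M. Golshani, (Weak) diamond can fail at the least inaccessible cardinal, arXiv:1607.00751.

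\bibitem{HS} J. D. Hamkins and D. Seabold, Well-founded Boolean ultrapowers as large cardinal embeddings, arXiv:1206.6075.

\bibitem{JS} R. Jensen and R. Solovay, Some applications of almost disjoint sets, in \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 84--104.

\bibitem{Kap} E. Kaplan, The number of normal measures, revisited, arXiv:2507.20466.

\bibitem{Mag} M. Magidor, How large is the first strongly compact cardinal?, \emph{Ann. Math. Logic} 10 (1976), 33--57.

\bibitem{Mer} C. Merimovich, A power function with a fixed finite gap everywhere, \emph{J. Symbolic Logic} 72 (2007), 361--417.

\bibitem{Rad} L. Radin, Adding closed cofinal sequences to large cardinals, \emph{Ann. Math. Logic} 22 (1982), 243--261.

\bibitem{SW} S. Shelah and W. H. Woodin, Forcing the failure of CH by adding a real, \emph{J. Symbolic Logic} 49 (1984), 1185--1189.

\end{thebibliography}

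\end{document}
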